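\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\g}{\mathfrak g}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\RR}{\mathbf R}
\newcommand{\KK}{\mathbf K}
\newcommand{\UU}{\mathcal U}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\newcommand{\BB}{\widetilde B}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\ot}{\otimes}
\newcommand{\vep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\lev}{\operatorname{lev}}

\title{Crystallized structure of modified quantum algebras\\ of indefinite type}
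\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For an indecomposable symmetrizable Kac-Moody algebra $\g$, the crystal base of
$\widetilde U_q(\g)$ has the Peter-Weyl type decomposition if and only if $\g$ is of
finite type, of affine type, or of rank 2. In indefinite rank 2 all connected components
are described. In every indefinite type of higher rank, some component contains two
extremal vectors whose weights have different norms.
\end{abstract}

\section{Introduction}

Lusztig \cite{Lu} constructed the canonical base of the modified quantum algebra
$\widetilde U_q(\g)$. Kashiwara \cite{K2} found two commuting crystal structures on it
and proved that each connected component has an extremal vector. He obtained a
Peter-Weyl type decomposition in finite type and for the non-zero levels in affine type.

The remaining difficulty lies in the weights which are conjugate neither to a dominant
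nor to an antidominant weight. The first such case, the level 0 part for
$\widehat{\mathfrak{sl}}_2$, was settled by Nakashima \cite{N1}. He described every
connected component and showed that its extremal vectors form one Weyl group orbit.
In \cite{N2} he turned such properties into criteria for the Peter-Weyl type
decomposition for arbitrary $\g$. After the work \cite{K3}, Beck and Nakajima \cite{BN}
established the decomposition for all affine types. In indefinite rank 2, Sagaki and Yu
\cite{SY} and Hiasa \cite{H1} realized the component of the generator of an extremal
weight module by Lakshmibai-Seshadri paths, and the whole crystal of the module for
special weights. Hiasa \cite{H2} also described the latter crystal by inequalities.
The two crystal structures have recently been categorified for all symmetrizable $\g$
\cite{Lee}. To our knowledge, the decomposition had been neither proved nor disproved
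in any indefinite type.

We decide the question for every indecomposable symmetrizable $\g$
(Theorem \ref{main}). In rank 2 the picture of \cite{N1} persists. The extremal vectors
of a component form one orbit, and the component is an explicit crystal depending only on
their weights. In \emph{every} indefinite type of rank at least 3, for instance in
$E_{10}$, both properties fail and the decomposition fails with them. We do not classify
the components in these types.

Our paths are the coordinates of \cite{NZ}, read in the manner of \cite{Li}. To prove
that a path is extremal one has to control its whole Weyl group orbit. We do this by
lifting it to a geometric crystal \cite{BK,N3} and factorizing the lift, as in the slope
factorizations for quivers (see e.g.\ \cite{R}). The counterexample was suggested by the
failure of the Anderson-Mirkovi\'c formula for crystal operators, found by Kamnitzer
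\cite{Kam}.

The paper is arranged as follows. In Sec.2 we recall the results of \cite{K2} and state
the main theorem. In Sec.3 we introduce paths. In Sec.4 we describe the components in
rank 2. In Sec.5 we lift paths to a unipotent group and obtain a criterion for
extremality. In Sec.6 we construct the counterexamples and complete the proof.

\section{Notations and Preliminaries}

\subsection{Crystals of modified quantum algebra}

Let $\g$ be a symmetrizable Kac-Moody algebra with finite index set $I$, linearly
independent simple roots $\alpha_i$, linearly independent simple coroots $h_i$, Weyl group
$W$ and invariant form $(\ ,\ )$. Its rank is $|I|$. The weight lattice $P$ contains
fundamental weights $\Lambda_i$, and $P_+$ is the set of dominant weights. We write
$\mu_i=\langle h_i,\mu\rangle$. For crystals and tensor products we follow
\cite{K1,K2,N1}. Morphisms are assumed not to send any element to $0$.

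We put $\tf_i^x=\te_i^{-x}$ for $x<0$, and $S_ib=\tf_i^{\wt(b)_i}b$. An element is
\emph{$i$-extremal} if $\te_i$ or $\tf_i$ kills it. It is \emph{extremal} if its image
under any product of the $S_j$ is $i$-extremal for all $i$. The letter $\tilde X$ denotes
a monomial in the $\te_i,\tf_i$.

Let $\BB$ be the crystal of $\widetilde U_q(\g)=\bigoplus_\lambda U_q(\g)a_\lambda$.

\begin{thm}[\cite{K2}, see also {\cite[Sec.2, 3]{K3}}]\label{kas}
\ \begin{enumerate}
\item $B(U_q(\g)a_\lambda)\cong B(\infty)\ot T_\lambda\ot B(-\infty)$. The $S_i$ define an
action $S_w$ of $W$ on $\BB$, and $u_\lambda=u_\infty\ot t_\lambda\ot u_{-\infty}$ is
extremal.
\item $\BB$ has an involution $*$ such that the conjugate operators $\te_i^*,\tf_i^*$
commute with all $\te_j,\tf_j$. We have $b\in B(U_q(\g)a_\lambda)$ if and only if
$\wt(b^*)=-\lambda$. Moreover $u_\lambda^*=u_{-\lambda}$ and
$S_w^*u_\lambda=S_w^{-1}u_{w\lambda}$.
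\item Put $B^{\max}(\lambda)=\{b\in B(U_q(\g)a_\lambda)\mid b^*\text{ is extremal}\}$. For
$\lambda\in P_+$ (resp.\ $-P_+$) this is the crystal of the irreducible module with
highest (resp.\ lowest) weight $\lambda$.
\item Every connected component of $\BB$ has an extremal vector.
\end{enumerate}
\end{thm}

\subsection{Peter-Weyl type decomposition}

Let $B_0(\lambda)$ be the component of $u_\lambda$. The group $W$ acts on
$\bigsqcup_\lambda B_0(\lambda)\times B^{\max}(-\lambda)$ by $S_w^*\times S_w^*$. We
consider three conditions.
\begin{description}
\item[(C1)] If $b\in\BB$ is extremal of weight $\mu$, there is an isomorphism from
$B_0(\mu)$ onto the component of $b$ which sends $u_\mu$ to $b$.
\item[(T)] In each component of $\BB$ the extremal vectors form one $W$-orbit.
\item[(PW)] The rule $(\tilde Xu_\lambda,b)\mapsto\tilde Xb^*$ gives a well-defined
isomorphism of bi-crystals
\[
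\Big(\bigsqcup_{\lambda\in P}B_0(\lambda)\times B^{\max}(-\lambda)\Big)\Big/W
\ \xrightarrow{\ \sim\ }\ \BB .
\]
\end{description}
Condition (C1) is from \cite{N2}. When it holds, (T) is the condition (C3) of that paper.
In affine type all three conditions hold by \cite[Sec.4.3]{BN}.

\begin{thm}\label{main}
For indecomposable $\g$, each of {\rm (C1)}, {\rm (T)} and {\rm (PW)} holds if and only
if $\g$ is of finite type, of affine type, or of rank $2$.
\end{thm}

\begin{lem}\label{formal}
\begin{enumerate}
\item {\rm (C1)} and {\rm (T)} together imply {\rm (PW)}, and {\rm (PW)} implies {\rm (T)}.
\item The assertions of {\rm (C1)} and {\rm (T)} hold in any component having an extremal
vector with weight in $P_+\cup-P_+$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By (C1) the rule is well defined, and it is injective for fixed $b$. By
Theorem \ref{kas} it respects both structures, is constant on $W$-orbits and is
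surjective. If two pairs have the same image, (T) allows us to make their second entries
equal by the $W$-action. Then their first entries are equal too.

Assume (PW), and let $b_1$ and $b_2=\tilde Xb_1$ be extremal of weights
$\lambda_1,\lambda_2$. The pairs $(\tilde Xu_{\lambda_1},b_1^*)$ and
$(u_{\lambda_2},b_2^*)$ have the same image. Hence $b_2=S_wb_1$ for some $w$.

(ii) If $b$ is extremal of weight $\mu\in\pm P_+$, then $b^*$ lies in the connected
crystal $B^{\max}(-\mu)$. So $b=\tilde X^*u_\mu$, and $\tilde X^*$ is the required
isomorphism. In a highest weight crystal an extremal vector is conjugate to one of
dominant weight, which is the highest weight vector. The lowest weight case is the same.
\end{proof}

\section{Path realization}

Fix a sequence $(i_k)_{k\in\ZZ}$ in $I$ in which every index occurs infinitely often in
both directions. We call $i_k$ the \emph{color} of the position $k$.

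\begin{df}
A \emph{path} $p$ consists of a weight $\mu\in P$ and integers $c_k$ $(k\in\ZZ)$, called
\emph{heights}, such that for some $k_0,k_1$ we have $c_k=0$ for $k<k_0$ and
$c_k=\mu_{i_k}$ for $k>k_1$. Any such sequence $(i_k,c_k)_{k_0\le k\le k_1}$ is called a
\emph{word} of $p$. The set of paths is $\PP$.
\end{df}

For a finitely supported integer sequence $\by=(y_k)$, let $p+\by$ be the path with
\begin{equation}\label{shift}
\text{weight }\ \mu-\sum_ky_k\alpha_{i_k},\qquad
\text{heights }\ c_k-y_k-\sum_{l<k}y_l\langle h_{i_k},\alpha_{i_l}\rangle .
\end{equation}
Put $\vep_i(p)=-\min\{c_k\mid i_k=i\}$ and $\vp_i(p)=\vep_i(p)+\mu_i$. The operator
$\tf_i$ adds the unit vector at the last position where this minimum is attained, and
$\te_i$ subtracts the unit vector at the first such position. The result is $0$ if there
is no last (resp.\ first) such position.

Let $c_{\le k}$ and $c_{>k}$ be the minimal heights of color $i$ at positions $\le k$ and
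$>k$. For $-\vep_i(p)\le x\le\vp_i(p)$, induction on $|x|$ gives $\tf_i^xp=p+\by$, where
$\by$ is supported on color $i$ and
\begin{equation}\label{pitman}
\sum_{l\le k}y_l=\min(c_{>k},\,x+c_{\le k})+\vep_i(p).
\end{equation}
This is a discrete Pitman transform (cf.\ \cite{BBO}). There is also a \emph{duality}
which exchanges $\te_i$ and $\tf_i$: reverse the positions, replace $c_k$ by
$c_k-\mu_{i_k}$, and replace $\mu$ by $-\mu$.

\begin{lem}\label{paths}
\begin{enumerate}
\item $B(U_q(\g)a_\lambda)$ embeds strictly in $\PP$, and the image of $u_\lambda$ has an
empty word.
\item Every component of $\PP$ admits a strict morphism onto a component of $\BB$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B_i=\{(n)_i\mid n\in\ZZ\}$ be the elementary crystal. By \cite{K1} there is a strict
embedding $\Psi_i:B(\infty)\to B(\infty)\ot B_i$ with image
$\{b\ot(-m)_i\mid\vep_i^*(b)=0,\ m\ge0\}$. Iterating it, and its analogue for
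$B(-\infty)$, we write each element of
\begin{equation}\label{window}
B(\infty)\ot B_{i_{k_0}}\ot\cdots\ot B_{i_{k_1}}\ot T_\lambda\ot B(-\infty)
\end{equation}
as a product of $t_\lambda$ and factors $(-y_k)_{i_k}$, $k\in\ZZ$. We send it to
$p_\lambda+\by$, where $p_\lambda$ has weight $\lambda$, height $0$ for $k\le k_1$, and
height $\lambda_{i_k}$ for $k>k_1$. By the tensor product rule this is a strict
embedding. The case $k_1=k_0-1$ gives (i).

Since (\ref{shift}) is triangular, every path lies in the image of some crystal
(\ref{window}). The map
\[
(-m)_i\ot(-n)_i\longmapsto(-m')_i\ot t_{(m'-m-n)\alpha_i},\qquad m'=\max(m,2m+n),
\]
is a strict morphism, and $m'\ge m$. Together with $\Psi_i$ it gives a strict morphism
$B(\infty)\ot B_i\to\bigsqcup_\nu B(\infty)\ot T_\nu$. Using this and
$T_\nu\ot B_i\cong B_i\ot T_{s_i\nu}$, we remove the middle factors of (\ref{window}) one
at a time. This proves (ii).
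\end{proof}

An element is extremal if and only if its image under a strict morphism is extremal. In
particular every component of $\PP$ has an extremal vector.

\section{Classification of components in rank 2}

In this section $I=\{1,2\}$, $a_i=-\langle h_i,\alpha_j\rangle$ for $j\ne i$, and
$a_1a_2>4$. There are positive irrational numbers $z_1,z_2$ with $z_1z_2>1$ and
$a_i=z_i+z_j^{-1}$. They also occur in the inequalities of \cite{H2}.

We fix $\mu\in P$ such that $W\mu$ does not meet $P_+\cup-P_+$. Let $j_0$ be the index
with $\mu_{j_0}>0$, and let $(j_n)_{n\in\ZZ}$ be alternating. Put
\[
\mu^{(0)}=\mu,\quad\mu^{(n+1)}=s_{j_n}\mu^{(n)},\quad r_n=\mu^{(n)}_{j_n},\quad
a(n)=a_{j_n},\quad z(n)=z_{j_n}.
\]
Then $r_n>0$ and $r_n+r_{n-2}=a(n)r_{n-1}$. The weights $\mu^{(n)}$ are distinct.

\subsection{Extremal paths}

Let $p=p^{(0)}$ be an extremal path of weight $\mu$. For $n\in\ZZ$ write
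\[
p^{(n+1)}=S_{j_n}p^{(n)}=p^{(n)}+\by^{(n)},\qquad m_n(k)=\sum_{l\le k}y^{(n)}_l ,
\]
and let $c^{(n)}_k$ be the heights of $p^{(n)}$. By (\ref{pitman}) we have
$m_n(k)=\min\{c_l^{(n)}\mid l>k,\ i_l=j_n\}$. So $m_n$ increases from $0$ to $r_n$, and
for $k$ of color $j_n$,
\begin{equation}\label{cm}
c_k^{(n)}\ge m_n(k-1),\qquad c_k^{(n+1)}\ge-m_n(k),
\end{equation}
with equalities if $y_k^{(n)}>0$.

\begin{lem}\label{ineq}
For all $n$ and $k$,
\[
m_{n-1}(k)\le z(n-1)\,m_n(k),\qquad r_n-m_n(k)\le z(n)\big(r_{n-1}-m_{n-1}(k)\big).
\]
\end{lem}

\begin{proof}
Suppose that $e=m_{n-1}(k)-z(n-1)m_n(k)>0$. Let $l\le k$ be the last position with
$y_l^{(n-1)}>0$. Then $m_n(l-1)=m_n(l)\le m_n(k)$, and (\ref{cm}) gives
\[
m_{n+1}(l-1)\le c_l^{(n+1)}=a(n-1)m_n(l)-m_{n-1}(k).
\]
Therefore
\[
m_n(l-1)-z(n)m_{n+1}(l-1)\ge z(n)e,\qquad m_n(l-1)<m_{n-1}(k)/z(n-1).
\]
We repeat the argument with $(n+1,l-1)$ in place of $(n,k)$. Since $z_1z_2>1$, the
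differences $e$ tend to infinity while their first terms tend to $0$. This is absurd. The
second inequality follows by duality.
\end{proof}

\subsection{Crystal $\Sigma(\mu)$}

We consider integer sequences $\bx=(x_n)$ with $x_n=0$ for $n\gg0$ and $x_n=r_n$ for
$n\ll0$. Put $\bar x_n=r_n-x_n$ and
\[
L_n=x_{n-1}-z(n-1)x_n,\qquad R_n=\bar x_n-z(n)\bar x_{n-1}.
\]

\begin{df}
$\Sigma(\mu)$ is the set of such $\bx$ for which there is an integer $n_*$ with
$R_n\ge0$ for $n\le n_*$ and $L_n\ge0$ for $n>n_*$.
\end{df}

Lemma \ref{ineq} for $|k|\gg0$ gives $r_{n-1}\le z(n-1)r_n$ and $r_n\le z(n)r_{n-1}$. It
follows that $0\le x_n\le r_n$ on $\Sigma(\mu)$. We regard $\bx$ as the path of weight
$\mu^{(n_0)}-\sum_{n\ge n_0}x_n\alpha_{j_n}$ $(n_0\ll0)$ whose position $-n$ has color
$j_n$ and height
\[
H_n=-x_n-\sum_{n'>n}x_{n'}\langle h_{j_n},\alpha_{j_{n'}}\rangle .
\]
The operators $\tf_i$ and $\te_i$ then change one $x_n$ by $+1$ and $-1$ respectively.
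Let $\mathbf v^{(n)}\in\Sigma(\mu)$ have $x_{n'}=r_{n'}$ for $n'<n$ and $x_{n'}=0$ for
$n'\ge n$. These elements have the weights $\mu^{(n)}$ and form one orbit of extremal
vectors.

\begin{lem}\label{sigma}
$\Sigma(\mu)$ is a connected crystal, and the $\mathbf v^{(n)}$ are its only extremal
vectors.
\end{lem}

\begin{proof}
We have
\begin{equation}\label{HLR}
H_{n-2}-H_n=a(n)x_{n-1}-x_n-x_{n-2}=\frac{L_n}{z(n-1)}-L_{n-1}=R_n-\frac{R_{n-1}}{z(n-1)}.
\end{equation}
Suppose that $\tf_i$ increases $x_n$. Then (\ref{HLR}) is at least $1$. Only $L_n$ and
$R_n$ decrease, by $z(n-1)$ and $1$ respectively. If $n-1\le n_*$, then $R_n\ge1$, and we
replace $n_*$ by $\max(n,n_*)$. If $n-1>n_*$, then $L_n\ge z(n-1)$. In both cases
$\tf_i\bx\in\Sigma(\mu)$.

Suppose that $\te_i$ decreases $x_n$. Only $L_{n+1}$ and $R_{n+1}$ decrease, by $1$ and
$z(n+1)$, and $H_{n+2}-H_n\ge1$. If $n+2>n_*$, then $L_{n+1}\ge1$, and we replace $n_*$ by
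$\min(n,n_*)$. Otherwise $R_{n+1}\ge z(n+1)$. So $\Sigma(\mu)$ is a crystal.

For $\bx\in\Sigma(\mu)$, let $n_1$ be the largest index with $x_{n_1}>0$ and $n_0$ the
smallest with $\bar x_{n_0}>0$. Then $H_{n_1}=-x_{n_1}$ and
$H_{n_0}=\wt(\bx)_{j_{n_0}}-\bar x_{n_0}$, so
\begin{equation}\label{both}
\vep_{j_{n_1}}(\bx)>0,\qquad\vp_{j_{n_0}}(\bx)>0.
\end{equation}
Hence no extremal element has dominant or antidominant weight, and Lemma \ref{ineq}
applies to any extremal $\bx$. Its first inequality at $k=-n_1$, together with
(\ref{cm}), gives
\[
x_{n_1}\le z(n_1)H_{n_1-1}=x_{n_1}-z(n_1)L_{n_1}.
\]
By irrationality $L_{n_1}<0$, so $n_1\le n_*$. Dually $R_{n_0+1}<0$, so $n_*\le n_0$. By
(\ref{both}) we have $n_0\ne n_1$. Thus $n_1<n_0$ and $\bx=\mathbf v^{(n_0)}$. Since
every component has an extremal vector, $\Sigma(\mu)$ is connected.
\end{proof}

\subsection{Description of the components}

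\begin{thm}\label{rank2}
Let $b\in\BB$ be any extremal vector of weight $\mu$. There is an isomorphism from
$\Sigma(\mu)$ onto the component of $b$ which sends $\mathbf v^{(0)}$ to $b$.
\end{thm}

\begin{proof}
Let $p$ be the path of $b$. For $\bx\in\Sigma(\mu)$ take $n_0\ll0$ and put
$\psi(\bx)=p^{(n_0)}+\by$, where
\[
y_k=\sum_{n\ge n_0}\big(\min(x_n,m_n(k))-\min(x_n,m_n(k-1))\big).
\]
The map $\psi$ preserves weights, and $\psi(\mathbf v^{(n)})=p^{(n)}$. Since $L_n\ge0$ or
$R_n\ge0$, Lemma \ref{ineq} gives
\begin{equation}\label{order}
m_{n-1}(k)\ge x_{n-1}\ \Longrightarrow\ m_n(k)\ge x_n .
\end{equation}
So $\{n\mid m_n(k)\ge x_n\}$ has the form $\{n\ge\nu(k)\}$, with $\nu$ weakly decreasing.
An index $n$ with $\nu(k)\le n<\nu(k-1)$ satisfies $j_n=i_k$, so there is at most one
such $n$. Also $m_n(k)=0<x_n$ for fixed $n\ll0$ and $k\ll0$. Hence $\nu$ is finite
everywhere.

Let $k$ have color $i$, and define $n=n(k)$ by $j_n=i$ and $\nu(k)\in\{n,n+1\}$. At both
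$k$ and $k-1$ we have $m_{n'}<x_{n'}$ for $n'<n$ and $m_{n'}\ge x_{n'}$ for $n'>n$. By
(\ref{shift}) the height of $\psi(\bx)$ at $k$ is
\begin{equation}\label{height}
H_n+\big[c_k^{(n)}-\min(x_n,m_n(k-1))\big]+\big[x_n-\min(x_n,m_n(k))\big].
\end{equation}
Both brackets are non-negative. Thus $\vep_i(\psi(\bx))\le\vep_i(\bx)$.

Suppose that $\tf_i$ increases $x_n$. Let $k$ be the position with
$m_n(k-1)\le x_n<m_n(k)$. Applying (\ref{order}) to $\tf_i\bx$ we get
$m_{n-1}(k)=m_{n-1}(k-1)<x_{n-1}$, so $n(k)=n$. By (\ref{cm}) the height (\ref{height})
equals $H_n$. Let $k'>k$ have color $i$. Either $n(k')<n$ and $H_{n(k')}>H_n$, or
$n(k')=n$ and $c^{(n)}_{k'}\ge m_n(k)>x_n$. In both cases the height at $k'$ exceeds
$H_n$. So $\tf_i$ acts on $\psi(\bx)$ at $k$, and
\[
\tf_i\psi(\bx)=\psi(\tf_i\bx),\qquad\vep_i(\psi(\bx))=\vep_i(\bx).
\]
This settles all $i$-strings with at least two elements. If $\vep_i(\bx)=\vp_i(\bx)=0$,
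the same holds for $\psi(\bx)$ by the inequality above. Thus $\psi$ is a strict morphism,
and its image is the component of $p$.

Let $\psi(\bx)=\psi(\bx')$. By connectedness we may assume $\bx=\mathbf v^{(0)}$. Then
$\bx'$ is extremal of weight $\mu$, and $\bx'=\bx$ by Lemma \ref{sigma}.
\end{proof}

\section{Geometric lifting of paths}

\subsection{Lifts and cores}

Now $\g$ is arbitrary. From here on a \emph{root} means a root of the real dual algebra
$\g^\vee$, whose simple roots are the $h_i$. Roots lie in $V=\bigoplus_i\RR h_i$, which
carries the invariant form, and weights are linear functions on $V$. For a real root
$\delta=wh_i$ put $\delta^\vee=w\alpha_i$. Let $\|\gamma\|$ be the sum of the absolute
values of the coordinates of $\gamma\in V$. We write $x^\pm=\max(\pm x,0)$.

Let $\KK=\RR((t))$ with valuation $v$. An element of $\KK$ is \emph{positive} if its
leading coefficient is positive. Put
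\[
\UU=\exp\prod_{\gamma>0}\g^\vee_\gamma\ot\KK,\qquad
\UU_\mu=\exp\prod_{\gamma>0}\g^\vee_\gamma\ot t^{\mu(\gamma)}\RR[[t]].
\]
Let $E_i$ be the Chevalley generators and $x_i(\tau)=\exp(\tau E_i)$. The coefficient of
$E_i$ in $\log g$ is a homomorphism $\chi_i:\UU\to\KK$. The $i$-th copy of $SL_2(\KK)$
acts on its kernel $\UU^i$, and we compute in $SL_2(\KK)\ltimes\UU^i$. Put
$\UU^i_\mu=\UU^i\cap\UU_\mu$.

The \emph{support} of $g$ is the set of pairs $(\gamma,h)$ such that $\log g$ has a
non-zero component in $t^h\g^\vee_\gamma$. The Campbell-Hausdorff formula and induction on
$\|\gamma\|$ give the following fact.
\begin{description}
\item[(F)] If $g$ is supported in a set $C_1\sqcup C_2\sqcup C_3$ closed under addition,
then $g=g_1g_2g_3$ with $g_k$ supported in $C_k$.
\end{description}

\begin{df}
A \emph{lift} of a path is an ordered product $\prod_kx_{i_k}(\tau_k)$ over one of its
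words, where $\tau_k>0$ and $v(\tau_k)=c_k$. An element $m\in\UU$ is a \emph{core} of a
path of weight $\mu$ if some lift lies in $\UU_0\,m\,\UU_\mu$.
\end{df}

Enlarging the word multiplies a lift by $\UU_0$ on the left and by $\UU_\mu$ on the
right. The next lemma is the geometric crystal action of \cite{BK,N3}.

\begin{lem}\label{geom}
Let $g$ be a lift of $p$ for a word which begins with $(i,0)$ and ends with $(i,\mu_i)$.
Let $-\vep_i(p)\le x\le\vp_i(p)$, and put
\[
u=\frac{t^x-1}{\chi_i(g)},\qquad K(\pi)=\begin{pmatrix}\pi^{-1}&0\\u&\pi\end{pmatrix}.
\]
Then $K(1)\,g\,K(t^x)^{-1}$ is a lift of $\tf_i^xp$. Moreover $K(1)$ normalizes $\UU^i_0$,
and $K(t^x)$ conjugates $\UU^i_\mu$ to $\UU^i_{\mu-x\alpha_i}$.
\end{lem}

\begin{proof}
We move $K$ through $g$ by the identities
\begin{equation}\label{move}
\begin{aligned}
K(\pi)x_i(\tau)&=x_i\big(\tau/(\pi\pi')\big)K(\pi'),&&\pi'=\pi+u\tau,\\
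K(\pi)x_j(\tau)&=x_j\big(\tau\pi^{-\langle h_j,\alpha_i\rangle}\big)K(\pi),&&j\ne i.
\end{aligned}
\end{equation}
After the position $k$ the argument of $K$ is
$\big(t^x\sum_{l\le k}\tau_l+\sum_{l>k}\tau_l\big)/\chi_i(g)$, where the sums run over
color $i$. It is positive, and its valuation is (\ref{pitman}). Comparison with
(\ref{shift}) proves the first assertion. The second follows from $v(u)\ge0$ and
$v(ut^{-x})\ge-\mu_i$.
\end{proof}

Let $m$ be a core of $p$. We write a lift as $g_+x_i(A)\,m\,x_i(B)g_-$ with
$g_+\in\UU^i_0$ and $g_-\in\UU^i_\mu$. Enlarge the word and give its two end letters large
leading coefficients. In this way we may assume $A,B>0$, $v(A)=0$ and $v(B)=\mu_i$. By
Lemma \ref{geom},
\begin{equation}\label{newcore}
K(1)\,x_i(A)\,m\,x_i(B)\,K(t^x)^{-1}\quad\text{is a core of }\tf_i^xp .
\end{equation}

\begin{lem}\label{step}
Let $p$ have weight $\mu$ and a core $m$ with $\chi_i(m)=0$. Then $p$ is $i$-extremal. If
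$\mu_i\ne0$, the following hold.
\begin{enumerate}
\item $S_ip$ has a core $\Ad(\dot s_ix_i(\zeta))m$ with $v(\zeta)\ge\mu_i^+$. Here
$\dot s_i=\left(\begin{smallmatrix}0&-1/u\\u&0\end{smallmatrix}\right)$, $v(u)=0$, and
$u$ has the sign of $-\mu_i$.
\item Suppose that $\mu_i>0$ and $t^{\mu_i}\Ad(m)E_i\in\log\UU_0$, or that $\mu_i<0$ and
$\Ad(m^{-1})E_i\in\log\UU_\mu$. Then $\Ad(\dot s_i)m$ is a core of $S_ip$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $-\vep_i(p)=v(A+B)=\min(0,\mu_i)$, so $p$ is $i$-extremal. For $x=\mu_i$, matrix
multiplication turns (\ref{newcore}) into
\[
x_i(1/u)\cdot\Ad(\dot s_ix_i(\zeta))m\cdot x_i(-t^{-x}/u),\qquad
\zeta=\frac{At^x+B}{t^x-1}.
\]
The outer factors lie in $\UU_0$ and $\UU_{s_i\mu}$. This gives (i). In the two cases of
(ii), the element $x_i(\zeta)mx_i(-\zeta)$ lies in $\UU^i_0m$ and $m\,\UU^i_\mu$
respectively. Now apply $\Ad(\dot s_i)$.
\end{proof}

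\subsection{Criterion for extremal vectors}

\begin{pro}\label{crit}
Let $D\subset V$ be a convex cone and $c$ a linear function on its span. Let $p$ have
weight $\mu$ and a core supported in $\{(\gamma,h)\mid\gamma\in D,\ h\ge c(\gamma)\}$.
Consider the finite sums $\gamma+\sum_\delta n_\delta\delta$, where $\gamma\in D$,
$n_\delta\in\RR_{\ge0}$, the $\delta$ are positive real roots with $\mu(\delta)\ne0$, and
\begin{equation}\label{budget}
\sum_\delta n_\delta\,\mu(\delta)^+<-c(\gamma),\qquad
\sum_\delta n_\delta\,\mu(\delta)^-<\mu(\gamma)-c(\gamma).
\end{equation}
If none of these sums is a real root, then $p$ is extremal.
\end{pro}

\begin{proof}
Let $C$ be the convex cone of all pairs $(\gamma+\sum n_\delta\delta,\,h)$ with
$h\ge c(\gamma)+\sum n_\delta\mu(\delta)^+$, where (\ref{budget}) is not imposed. Let $C'$
consist of the $(\gamma',h)\in C$ with $h<\min(0,\mu(\gamma'))$. This inequality implies
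(\ref{budget}), so no real root occurs in $C'$.

Let $w\in W$ act on the first coordinate. If a path of weight $w\mu$ has a core supported
in $wC$, then by (F) it has a core $m$ supported in $wC'$. Hence $\chi_i(m)=0$, and the
path is $i$-extremal for all $i$. Suppose also that $\delta=w^{-1}h_i$ is positive and
$\mu(\delta)\ne0$. By Lemma \ref{step}(i), the image of the path under $S_i$ has a core
supported in $s_iwC$.

Let $b\in\BB$ be the image of $p$ under Lemma \ref{paths}(ii). Write an element of its
orbit as $S_wb$ with $w$ of minimal length. Every step of a reduced word of $w$ is of the
kind just considered. So $b$ is extremal, and hence so is $p$.
\end{proof}

\section{Extremal vectors in higher rank}

\begin{thm}\label{counter}
Let $\g$ be indecomposable, indefinite and of rank at least $3$. There is an extremal
vector $b\in\BB$, of weight $\mu$ say, with the following properties.
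\begin{enumerate}
\item Its component has an extremal vector whose weight $\mu'$ satisfies
$(\mu',\mu')\ne(\mu,\mu)$.
\item Some monomial $\tilde X$ satisfies $\tilde Xb\ne0$ and $\tilde Xu_\mu=0$.
\end{enumerate}
\end{thm}

We prepare several lemmas and prove the theorem in \ref{final}.

\subsection{Subsystem of rank 3}

\begin{lem}\label{three}
There are a connected indefinite subset $I_0\subset I$ and positive real roots
$\beta_1,\beta_2,\beta_3$ in $V_0=\bigoplus_{i\in I_0}\RR h_i$ such that:
\begin{enumerate}
\item the form on $V_0$ has signature $(|I_0|-1,1)$;
\item two of the $\beta_k$ are simple, and the third, denoted $\beta_J$, is supported in a
subset $J$ of finite type which does not contain these two indices;
\item $(\beta_k^\vee(\beta_l))$ is an indecomposable generalized Cartan matrix of
indefinite type.
\end{enumerate}
\end{lem}

\begin{proof}
Take $I_0$ minimal among the connected indefinite subsets with at least three elements.
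If $|I_0|=3$, take the simple roots. Their Gram determinant is negative, which gives (i).

Let $|I_0|\ge4$. Every proper connected subset is then finite or affine. If $I_1$ is an
affine subset, then $I_0=I_1\cup\{k\}$. Let $\delta_1=\sum_{i\in I_1}n_ih_i$ be the null
root and $0\in I_1$ the special vertex. Then $\beta_J=\delta_1-n_0h_0$ is a root for
$J=I_1\setminus\{0\}$ \cite[\S6.4]{Kac}. Take $h_k,h_0,\beta_J$. Both (i) and (iii) follow
from $(h_k,\delta_1)<0$.

Otherwise all proper subsets are of finite type. By the classification in
\cite[\S4.8]{Kac}, a tree with this property and at least four vertices is finite or
affine. So $I_0$ is a cycle, and it has a multiple edge. Take the two simple roots on
this edge and the highest root of the complement $J$. They form a triangle with a multiple
edge. Finally $V_0$ contains a positive definite hyperplane and a vector of negative norm.
\end{proof}

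Let $H$ be the span of the $\beta_k$, and let $r_k$ be the reflection in $\beta_k$. Choose
root vectors $E_{\beta_k}$, equal to $E_i$ when $\beta_k=h_i$, and put
$x_{\beta_k}(\tau)=\exp(\tau E_{\beta_k})$. The sign of $E_{\beta_J}$ plays no role until
\ref{final}. Since no $\beta_k-\beta_l$ is a root, the $E_{\beta_k}$ satisfy the Serre
relations.

For a real root put $\bar\delta=\delta\sqrt{2/(\delta,\delta)}$. Set
$a=-(\bar\beta_1,\bar\beta_2)$, $a'=-(\bar\beta_2,\bar\beta_3)$ and
$a''=-(\bar\beta_1,\bar\beta_3)$. Their squares and their product are integers. After
renumbering we are in one of the following cases:
\[
\text{I: } a\ge1,\ a'a''\ge2;\qquad
\text{II: } a''=0,\ a^2\ge2,\ a'^2\ge3;\qquad
\text{III: } a''=0,\ a\ge2,\ a'=1 .
\]
We number the real roots of the system generated by $\beta_1,\beta_2$ from its two ends:
\[
\beta^{(0)}=\beta_2,\ \ \beta^{(1)}=r_2\beta_1,\ \ \beta^{(2)}=r_2r_1\beta_2,\dots;\qquad
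\alpha^{(0)}=\beta_1,\ \ \alpha^{(1)}=r_1\beta_2,\ \ \alpha^{(2)}=r_1r_2\beta_1,\dots
\]
Put $\beta=\beta^{(j_1)}$ and $\alpha=r_3\alpha^{(j_2)}$, with $(j_1,j_2)$ as in the table
below. Let $\EE$ be the bilinear form on $H$ with
$\EE(\gamma,\gamma')+\EE(\gamma',\gamma)=(\gamma,\gamma')$ and $\EE(\beta_k,\beta_l)=0$
for $k>l$. Put $\kappa=-\EE(\bar\beta,\bar\alpha)$ and $\ell=-\EE(\bar\alpha,\bar\beta)$.
With $[0]=0$, $[1]=1$, $[j+1]=a[j]-[j-1]$, we find in the basis $(\bar\beta_k)$:
\[
\begin{array}{c|c|c|c|c|c}
 &(j_1,j_2)&\bar\beta&\bar\alpha&\kappa&\ell\\ \hline
\text{I}&(0,0)&(0,1,0)&(1,0,a'')&a'a''&a\\
\text{II}&(0,1)&(0,1,0)&(a,1,a')&a'^2-1&a^2-1\\
\text{III}&(1,3)&(1,a,0)&([4],[3],[3])&a&[6]
\end{array}
\]
In all cases $\kappa\ge2$ and $\ell\ge1$. Put $n=\kappa+\ell=-(\bar\alpha,\bar\beta)$, and
define $z>1$ by $z+z^{-1}=n$.

Let $\Pi$ be the plane of the vectors $\xi\bar\alpha+\eta\bar\beta$. A positive root
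$\gamma\in\Pi$ has $\xi,\eta\ge0$. Indeed $r_3\gamma$ is also positive, and $\xi,\eta$ are
positive multiples of the coefficients of $\beta_3$ in $\gamma$ and $r_3\gamma$. The
isotropic lines of $\Pi$ are the kernels of
\[
f_+=z\xi-\eta,\qquad f_-=z\eta-\xi .
\]
Let $D$ be the cone spanned by $\beta^{(j_1+1)}$, $\alpha^{(j_2+1)}$ and $\beta_3$. The
first two are positive multiples of $\bar\alpha^{(j_2)}+\ell\bar\beta$ and
$\ell\bar\alpha^{(j_2)}+\bar\beta$. Hence
\begin{equation}\label{DPi}
D\cap\Pi=\{\xi,\eta\ge0,\ \eta\le\ell\xi,\ \xi\le\ell\eta\}.
\end{equation}

Fix $\theta_0\in P$ vanishing on $\Pi$ with $\theta_0(\beta_3)>0$. Then
$\theta_0(\alpha^{(j_2)})<0<\theta_0(r_3\beta)$. The order of the roots in the plane of
$\beta_1,\beta_2$ therefore gives
\begin{equation}\label{signs}
\theta_0(\beta^{(j)})>0\quad(j<j_1),\qquad\theta_0(r_3\alpha^{(j)})<0\quad(j<j_2).
\end{equation}

\subsection{A family of extremal paths}

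We have $n(z-\ell)-\kappa(\ell+1)=\kappa^2-\kappa-1-z^{-2}>0$. So we can fix a real number
$s$ and a rational number $\sigma$ with
\begin{equation}\label{param}
\kappa/n<s<1,\qquad\ell s<(z-1)\sigma<z-\ell-s .
\end{equation}
Then $0<\sigma<1$.

\begin{df}
Let $\mu^0\in P$, and let $c^0$ be a linear function on $H$ with integer values on the
$\beta_k$. Put $\Gamma=\sigma\mu^0-c^0$ on $H$. The pair $(\mu^0,c^0)$ is
\emph{admissible} if
\[
c^0(\beta)=0<\mu^0(\beta),\qquad\mu^0(\alpha)<c^0(\alpha),\qquad
z^{-1}<-\mu^0(\bar\alpha)/\mu^0(\bar\beta)<z,
\]
and the two functions
\begin{equation}\label{margin}
f_+-\frac{\Gamma}{(1-\sigma)\mu^0(\bar\beta)},\qquad
f_--\frac{\Gamma}{\sigma|\mu^0(\bar\alpha)|}
\end{equation}
are positive on $(D\cap\Pi)\setminus\{0\}$.
\end{df}

Given $c^0(\beta)=0$, these are open conditions on the triple
$(\mu^0(\bar\alpha),\mu^0(\bar\beta),c^0(\bar\alpha))$, and they are invariant under
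positive scaling. They hold at $(-1,1,-s)$. Indeed the functions (\ref{margin}) are then
positive multiples of $(z-s-(z-1)\sigma)\xi-\eta$ and $(z-1)\sigma\eta-s\xi$, and we apply
(\ref{DPi}) and (\ref{param}).

Let $\theta_1\in P$ vanish on $H$. For positive integers $M,N$ with $\sigma N\in\ZZ$ we put
\begin{equation}\label{family}
\theta=\theta_0+M\theta_1,\qquad\mu=N\theta+\mu^0,\qquad
c=\sigma N\theta_0|_H+c^0,\qquad d=\mu|_H-c .
\end{equation}
A path has \emph{type} $(\mu,c)$ if its weight is $\mu$ and it has a core
$x_{\beta_1}(\tau_1)x_{\beta_2}(\tau_2)x_{\beta_3}(\tau_3)$ with $\tau_k>0$ and
$v(\tau_k)=c(\beta_k)$.

\begin{pro}\label{extremal}
Let finitely many admissible pairs be given. There is a weight $\theta_1$, vanishing on $H$
but on no root supported in $J$ other than $\pm\beta_J$, with the following property. If
$M$ is large, and $N$ is large depending on $M$, then for each of the pairs every path of
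type $(\mu,c)$ is extremal.
\end{pro}

\begin{proof}
\emph{Step 1: a core supported over $D$.} Write $X_k=x_{\beta_k}(\tau_k)$. All elements in
this step are supported in $\{h\ge c(\gamma)\}$. By (F) and the Serre relations we have
$X_1X_2=g_1g_2g_3$. Here $g_1$ involves only the roots $\beta^{(j)}$ with $j\le j_1$,
$g_3$ involves only the $\alpha^{(j)}$ with $j\le j_2$, and the roots of $g_2$ lie in $D$.
Then
\[
X_1X_2X_3=(g_1X_3)\,(X_3^{-1}g_2X_3)\,(X_3^{-1}g_3X_3).
\]
For large $N$ the first factor lies in $\UU_0$, by (\ref{signs}) and $c(\beta)=0$. The
roots of the last factor lie on the segments from $\alpha^{(j)}$ to $r_3\alpha^{(j)}$ with
$j\le j_2$. Among them $\alpha$ satisfies $d(\alpha)<0$, and $\theta_0$ is negative on all
the others. So the last factor lies in $\UU_\mu$. The middle factor is a core of the kind
required in Proposition \ref{crit}.

\emph{Step 2: choice of $\theta_1$.} Let $Z$ be the closed convex cone spanned by the
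positive imaginary roots. It is $W$-stable, and $(Z,Z)\le0$, because each such root is
conjugate to an antidominant one \cite[Proposition 5.2]{Kac}. One of $\alpha+2\beta$ and
$2\alpha+\beta$ is a root of negative norm. Applying the reflections in $\alpha$ and
$\beta$ to it, we see that $Z$ contains $Z_\Pi=\{f_\pm\ge0\}\subset\Pi$.

Put $\gamma_0=\bar\alpha+\bar\beta$ and $\lev=\sum_{i\notin I_0}\Lambda_i$. Since $I_0$ is
indefinite, some vector of $V_0$ with positive coordinates pairs negatively with all $h_i$,
$i\in I_0$. So the non-zero $\zeta\in V_0$ with non-negative coordinates and
$(\zeta,\zeta)\le0$ lie in one half of the light cone. By Lemma \ref{three}(i) they satisfy
$(\gamma_0,\zeta)<0$.

Limit directions of real roots are isotropic. By compactness there is therefore an
$\epsilon>0$ with two properties. First, the convex cone
\[
Z'=\{\zeta\in Z\mid-(\gamma_0,\zeta)\ge\epsilon\|\zeta\|\}
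\]
contains $Z_\Pi$. Secondly, all but finitely many positive real roots satisfy
\begin{equation}\label{dich}
\lev(\delta)\ge\epsilon\|\delta\|\qquad\text{or}\qquad
-(\gamma_0,\delta)\ge\epsilon\|\delta\| .
\end{equation}

Choose $C$ with $|\Gamma(\gamma)|\le\sigma(1-\sigma)C\|\gamma\|$ on $D$. Choose
$\epsilon'>0$ such that the functions (\ref{margin}) exceed $2\epsilon'(z-1)$ at all
$\gamma\in D\cap\Pi$ with $\|\gamma\|=1$. Choose $R$, larger than $\|\delta\|$ for all
roots supported in $J$, such that for $\|\delta\|>R$ the alternative (\ref{dich}) holds
and its second case implies $|\delta^\vee(\gamma_0)|\ge C/\epsilon'$. We make these
choices for all the given pairs at once.

Take $\theta_1$ vanishing on $H$ and non-zero on the real roots $\delta\notin H$ with
$\|\delta\|\le R$. Adding a large multiple of $\lev$, we may assume that the first case of
(\ref{dich}) implies $\theta_1(\delta)\ge\|\delta\|$. For large $M$ the positive real
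roots can now be divided into three classes, satisfying respectively
\begin{description}
\item[(a)] $\delta\in\Pi$;
\item[(b)] $|\theta(\delta)|\ge\|\delta\|/R$;
\item[(c)] $-(\gamma_0,\delta)\ge\epsilon\|\delta\|$ and
$|\delta^\vee(\gamma_0)|\ge C/\epsilon'$.
\end{description}

\emph{Step 3: the criterion.} Fix $M$. We claim that for large $N$ all the sums in
Proposition \ref{crit} have negative norm. Otherwise there is a sequence $N\to\infty$ with
sums $\gamma+\sum n_\delta\delta$ of non-negative norm. We scale them so that
$\|\gamma\|=1$. By (\ref{budget}) we have $c(\gamma)<0<d(\gamma)$. Since
$\Gamma=\sigma d-(1-\sigma)c$, we get
\begin{equation}\label{bound}
\sum n_\delta\mu(\delta)^+<-c(\gamma)<\frac{\Gamma(\gamma)}{1-\sigma},\qquad
\sum n_\delta\mu(\delta)^-<d(\gamma)<\frac{\Gamma(\gamma)}{\sigma}.
\end{equation}
In particular $\theta_0(\gamma)\to0$, and we may assume
$\gamma\to\gamma_\infty\in D\cap\Pi$. Since the $\mu(\delta)$ are non-zero integers, we
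also get $\sum n_\delta\le\sum n_\delta|\mu(\delta)|\le C$.

A root of class (a) has $\eta>z\xi\ge0$ or $\xi>z\eta\ge0$. Since $\mu=\mu^0$ on $\Pi$,
admissibility gives
\[
f_+(\delta)\ge-\mu(\delta)^+/\mu^0(\bar\beta),\qquad
f_-(\delta)\ge-\mu(\delta)^-/|\mu^0(\bar\alpha)| .
\]
By (\ref{bound}), the choice of $\epsilon'$ and $f_\pm(\gamma_0)=z-1$, for large $N$ we have
\[
\gamma_\infty+\sum_{\rm(a)}n_\delta\delta\in2\epsilon'\gamma_0+Z_\Pi .
\]
For class (b) we have $|\mu(\delta)|\ge(N/R-O(1))\|\delta\|$, so
$\sum_{\rm(b)}n_\delta\delta\to0$. For class (c), the vector
$\delta+\gamma_0/|\delta^\vee(\gamma_0)|$ is a positive multiple of the reflection of
$\gamma_0$ in $\delta$, and it lies in $Z'$. Hence
$\sum_{\rm(c)}n_\delta\delta\in-\epsilon'\gamma_0+Z'$.

Thus the whole sum is $\gamma_1+\zeta$ with $\gamma_1\to\epsilon'\gamma_0$ and
$\zeta\in Z'$. For large $N$ we have $(\gamma_1,\gamma_1)<0$, $(\gamma_1,\zeta)\le0$ and
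$(\zeta,\zeta)\le0$. This contradiction proves the claim, and Proposition \ref{crit}
applies.
\end{proof}

\subsection{Actions of $\te_i$ and $\tf_i$ on the family}

Let $\PP'$ be the crystal of paths for the coroots $\beta_k$ and the roots $\beta_k^\vee$,
with the periodic color sequence $\dots,1,2,3,1,2,3,\dots$. In this subsection $\tf_k$ and
$S_k$ are its operators. Let $p'(\mu,c)$ have weight $\mu$ and the word
$(1,c(\beta_1))(2,c(\beta_2))(3,c(\beta_3))$ in three fixed positions. Define
\[
F_\beta^x=\tf_2^x\quad(\text{cases I, II}),\qquad
F_\beta^x=S_2\tf_1^xS_2\quad(\text{case III}),
\]
and define $F_\alpha^x$ in the cases I, II, III as
\[
S_3\tf_1^xS_3,\qquad S_3S_1\tf_2^xS_1S_3,\qquad S_3S_1S_2S_1\tf_2^xS_1S_2S_1S_3 .
\]

\begin{lem}\label{F}
Let $\delta\in\{\alpha,\beta\}$, $x\in\ZZ$ and $\bar x=x\sqrt{2/(\delta,\delta)}$. For any
pair $(\mu^0,c^0)$ let $\mu,c,d$ be as in {\rm(\ref{family})}, and put
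\[
\mu'=\mu-x\delta^\vee,\qquad c'=c-\bar x\,\EE(\bar\delta,\cdot),\qquad
d'=\mu'|_H-c'=d-\bar x\,\EE(\cdot,\bar\delta).
\]
If $c(\delta),c'(\delta)\le0\le d(\delta),d'(\delta)$, then
$F_\delta^x\,p'(\mu,c)=p'(\mu',c')$ for large $N$.
\end{lem}

\begin{proof}
Consider a word which fills one period of a periodic sequence of distinct colors. Suppose
that its last letter has color $k$ and $0\le c(\beta_k)\le\mu(\beta_k)$. By (\ref{pitman}),
$S_k$ acts $c(\beta_k)$ times at the position just before the word, and $d(\beta_k)$ times
on the last letter. So the word moves one position to the left, and $(\mu,c)$ becomes
$(r_k\mu,r_kc)$. Conversely, if the first letter has color $k$ and
$\mu(\beta_k)\le c(\beta_k)\le0$, the word moves one position to the right in the same way.
This is a combinatorial form of the reflection functors of \cite{BGP}.

We use this rule for $S_3$. The operators of colors $1,2$ act at positions determined by
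these two colors alone. For them we use the rule after deleting the positions of color
$3$, so that the word has two letters. For large $N$ the rule applies to every $S_k$ in
$F_\delta^x$, by $\theta_0(\beta_3)>0$ and (\ref{signs}). The middle operator meets a
letter of height $c(\delta)$. By the hypothesis it acts only on this letter. The remaining
reflections bring the word back.

If $p$ and $p+\by$ have words in the same interval, then $\by$ is supported in that
interval. To see this, look at the first and the last non-zero $y_k$ in (\ref{shift}). We
apply this first to the two-letter word and then to the three-letter word. We obtain
$F_\delta^xp'(\mu,c)=p'(\mu,c)+\by$ with $\by$ supported in the three fixed positions. By
weight, $\by$ is the coordinate vector of $x\delta^\vee$ in the basis $(\beta_k^\vee)$. Now
(\ref{shift}) gives the formula for $c'$.
\end{proof}

\begin{lem}\label{drift}
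There are an admissible pair $(\mu^0,c^0)$, with $c^0$ the restriction of a weight, and
integers $x,x_1,x_{-1}$ with $0<x<\mu^0(\beta)$, such that for $y=\pm1$ and large $N$
\[
F_\beta^{-x_y}F_\alpha^yF_\beta^x\,p'(\mu,c)=p'(\mu^y,c^y).
\]
Here $(\mu^y,c^y)$ comes by {\rm(\ref{family})} from an admissible pair independent of
$\theta_1$, $M$ and $N$. For at least one $y$ we have $(\mu^y,\mu^y)\ne(\mu,\mu)$.
\end{lem}

\begin{proof}
Let $L$ be a large real number. In this proof $O(1)$ refers to $L\to\infty$. Choose weights
$\mu^0,c^0$ with $c^0(\beta)=0$, and an integer $x$, such that
\[
(\mu^0(\bar\alpha),\mu^0(\bar\beta),c^0(\bar\alpha))=L(-1,1,-s)+O(1),\qquad
\bar x=L/n+O(1).
\]
Lemma \ref{F} applies to $F_\beta^x$. Up to $O(1)$, the new values are
\[
c(\bar\beta)=-L/n,\qquad d(\bar\beta)=L-L/n,\qquad
-c(\bar\alpha)=d(\bar\alpha)=(s-\kappa/n)L .
\]
Since $s>\kappa/n$, the lemma applies to $F_\alpha^y$. This increases $c(\bar\beta)$ by
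$\ell\bar y$. Let $-x_y$ be the resulting value of $c(\beta)$. Then the lemma applies to
$F_\beta^{-x_y}$, which restores $c(\beta)=0$. The final triple differs from the initial
one by $O(1)$. So all three pairs are admissible for large $L$.

Finally $\mu^y=\mu-y\nu$, where $\nu$ corresponds under the invariant form to a positive
multiple of $\bar\alpha+\ell\bar\beta$. The latter vector has norm $2(1-\kappa\ell)\ne0$.
Hence $(\mu^1,\mu^1)+(\mu^{-1},\mu^{-1})\ne2(\mu,\mu)$.
\end{proof}

\subsection{Proof of the theorems}\label{final}

Choose $\theta_1$ by Proposition \ref{extremal} for the three pairs of Lemma \ref{drift}.
It remains to carry the last computation over to $\g$.

For each $k$ choose $w$ and $i$ with $w\beta_k=h_i$. We take $w=1$ if $\beta_k$ is simple,
and $w$ in the Weyl group of $J$ otherwise. Let $S_w$ be the product along a fixed reduced
word, and put $\hat f_k^x=S_w^{-1}\tf_i^xS_w$ on $\PP$. A lift of a path of $\PP'$ is
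formed with the $x_{\beta_k}$.

Consider the paths of $\PP'$ met between successive factors $S_k$, $\tf_k^x$ of the
operators in Lemma \ref{drift}. They have words of bounded length, heights $O(N)$ and
weights $NM\theta_1+O(N)$. The constants do not depend on $M$.

\begin{lem}\label{transfer}
For a suitable sign of $E_{\beta_J}$ and large $M,N$ the following hold.
\begin{enumerate}
\item Let $p'$ be one of these paths, with $\tf_k^xp'\ne0$. Let $p\in\PP$ have the same
weight and have a lift of $p'$ as a core. Then $\hat f_k^xp$ is non-zero and has a lift of
$\tf_k^xp'$ as a core.
\item For a suitable color sequence, $\PP$ contains a path of type $(\mu,c)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Enlarge the word of $p'$ so that it begins and ends with new letters of color $k$. We
apply $S_w$ one step at a time. Suppose that after the part $w'$ the core $m$ is the
conjugate of the original one. It is a product of boundedly many root elements for the
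roots $w'\beta_l$. The next simple root is $h_j=w'\delta$, where $\delta\ne\pm\beta_J$ is
supported in $J$. So $\chi_j(m)=0$ and $\theta_1(\delta)\ne0$.

The vectors $\Ad(m^{\pm1})E_j$ involve a bounded set of roots in $h_j+w'H$, with
valuations at least $-O(N)$. On these roots the current weight is $NM\theta_1(\delta)+O(N)$.
For large $M$, Lemma \ref{step}(ii) applies.

Thus $S_w$ conjugates the core by a product $\dot w$ of elements $\dot s_j$, whose signs
are determined by $\theta_1$. We choose $E_{\beta_J}$ so that $\Ad(\dot w)E_{\beta_J}$ is a
positive multiple of $E_i$. In (\ref{newcore}) the factors $x_i(A)$ and $x_i(B)$ then merge
with the two end letters, keeping their signs and valuations. In particular
$\vep_i(S_wp)=\vep_k(p')$. The identities (\ref{move}) hold for the roots $w\beta_l$, since
$\beta_l-\beta_k$ is not a root. By the proof of Lemma \ref{geom}, the new core is the
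conjugate by $\dot w$ of a lift of $\tf_k^xp'$.

Lemma \ref{step}(ii) applies to $S_w^{-1}$ in the same way, with the opposite signs. So
$\dot w$ is cancelled up to a torus element which multiplies root vectors by positive
units. This proves (i).

(ii) Products of the $x_j(\tau)$ with $j\in J$ and real $\tau>0$ are Zariski dense in the
unipotent group of $J$. So some such product has the form $g_J=g^+x_{\beta_J}(\tau_0)g^-$,
where $\tau_0\ne0$ and $\pm\theta_1>0$ on the roots of $g^\pm$. For $\lambda\in P$, let
$\Ad(t^\lambda)$ multiply $\g^\vee_\gamma$ by $t^{\lambda(\gamma)}$.

We claim that $\tau_0>0$. Take $\lambda$ with $\lambda(\beta_J)<0$. For large $N$, the path
of weight $2N\theta_1$ with the lift $\Ad(t^{N\theta_1+\lambda})g_J$ has the core
$x_{\beta_J}(\tau_0t^{\lambda(\beta_J)})$. Apply $S_w$ as in (i). The value of $\chi_i$ on
the resulting lift has the sign of $\tau_0$. But $\chi_i$ is a sum of positive elements on
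any lift. The claim follows.

Let $g$ be the product of $g_J$ and the two other elements $x_{\beta_k}(1)$, in the order
$k=1,2,3$. Move $g^+$ to the far left and $g^-$ to the far right. They are replaced by
conjugates which involve finitely many roots, still with $\theta_1>0$ and $\theta_1<0$
respectively. For large $M$ and $N$, the map $\Ad(t^{\sigma N\theta+c^0})$ sends these
conjugates into $\UU_0$ and $\UU_\mu$. So the path of weight $\mu$ with the lift
$\Ad(t^{\sigma N\theta+c^0})g$ has type $(\mu,c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Take $M$ large and then $N$ large, and let $p$ have type $(\mu,c)$. Define
$\hat F_\alpha^y$ and $\hat F_\beta^x$ by replacing $\tf_k^x$ with $\hat f_k^x$ and $S_k$
with $S_w^{-1}S_iS_w$. By Lemmas \ref{drift} and \ref{transfer}, the path
$\hat F_\beta^{-x_y}\hat F_\alpha^y\hat F_\beta^xp$ has type $(\mu^y,c^y)$ for $y=\pm1$. By
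Proposition \ref{extremal} these two paths and $p$ are extremal. Let $b\in\BB$ be the image
of $p$ under Lemma \ref{paths}(ii). Then (i) holds.

For (ii) it suffices to show that one of $\hat F_\alpha^{\pm1}\hat F_\beta^xu_\mu$ is $0$.
Write $\hat F_\beta^x=S^{-1}\tf_i^xS$ and $\hat F_\alpha^y=T^{-1}\tf_j^yT$, where $S,T$ are
products of simple reflections. The path of $u_\mu$ has the core $1$, and so does its image
under $S$. By (\ref{newcore}), after $\tf_i^x$ we have a core $x_i(\tau)$ with
$v(\tau)=-x$.

Consider any later step $S_{i'}$ of $TS^{-1}$. The current weight is $w'(N\theta+O(1))$ for
some $w'\in W$. We have $(w'\theta)_{i'}\ne0$, by $\theta_0(\beta_3)>0$, (\ref{signs}) and
the choice of $\theta_1$. On the other hand $\theta(\beta)=0$. So for large $N$,
Lemma \ref{step}(ii) shows inductively that the core remains a root element for $w'\beta$
of valuation $-x$. At the end $w'\alpha=h_j$, so $w'\beta\ne h_j$. By Lemma \ref{step},
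$T\hat F_\beta^xu_\mu$ is $j$-extremal.
\end{proof}

\begin{ex}
Let $I=\{1,2,3\}$, $(\alpha_i,\alpha_i)=2$ and $(\alpha_i,\alpha_j)=-2$ for $i\ne j$. Let
$p$ have the word $(1,-2K-25)(2,0)(3,K)$ and the weight
$\mu=-(4K+30)\Lambda_1+30\Lambda_2+2K\Lambda_3$. Then
\[
\te_2^{\,3}\,S_3\,\tf_1\,S_3\,\tf_2^{\,5}\,p
\]
has the word $(1,-2K-26)(2,0)(3,K+4)$ and the weight
$\mu'=\mu-\alpha_1-2\alpha_2-2\alpha_3$. We are in case I with $\kappa=4$, $\ell=2$ and
$\sigma=1/2$. The two triples are $(-30,30,-25)$ and $(-20,32,-18)$, and both are
admissible. So both paths are extremal for large $K$, while $(\mu',\mu')=(\mu,\mu)-74$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{main}]
Conditions (C1) and (T) hold in finite type by Lemma \ref{formal}(ii), and in affine type
by \cite{BN}. In indefinite rank 2 they hold by Lemma \ref{formal}(ii), Lemma \ref{sigma}
and Theorem \ref{rank2}. In all these cases (PW) follows from Lemma \ref{formal}(i). In the
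remaining cases (T) and (C1) fail by Theorem \ref{counter}, and (PW) fails because it
implies (T).
\end{proof}

\end{document}
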